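\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\An}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\begin{document}

\title[Nilpotent groups of torus homeomorphisms]{A fixed point criterion for nilpotent groups of homeomorphisms of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37E30, 37E45, 37A15, 37C25}

\begin{abstract}
We prove that a locally nilpotent group of homeomorphisms of the $2$-torus, isotopic to the identity, has a global fixed point if and only if it preserves an ergodic probability measure for which all its rotation vectors vanish. For cyclic groups this is a theorem of Franks. Firmo and Rib\'on obtained it for nilpotent groups of $C^1$-diffeomorphisms that act on the support of the measure through a cyclic group. We remove both the differentiability and the condition on the support.
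\end{abstract}

\maketitle

\section{Introduction}

By theorems of Lima \cite{Lima} and Plante \cite{Plante}, a connected nilpotent Lie group acting on a closed surface of non-zero Euler characteristic has a global fixed point. Results of the same kind for discrete groups of $C^1$-diffeomorphisms were proved in \cite{Bon,Han,FHP,FHP2} in the abelian case and in \cite{Rib,Rib2} in the nilpotent case. The torus carries free actions, so some further hypothesis is needed there. It can be topological, as in \cite{FR1}, or it can be a condition on rotation vectors, as in this paper.

Let $\Homeo_0(\TT)$ be the group of homeomorphisms of $\TT=\R^2/\Z^2$ that are isotopic to the identity. If $\phi\in\Homeo_0(\TT)$ preserves a probability measure $\mu$ and $\tilde\phi$ is a lift of $\phi$ to $\R^2$, put
\[ \rho_\mu(\tilde\phi)=\int_{\TT}(\tilde\phi-\mathrm{Id})\,d\mu , \]
and let $\rho_\mu(\phi)$ be the class of this vector in $\R^2/\Z^2$. Both are additive under composition of maps that preserve $\mu$.

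\begin{teo}[Franks \cite{Fra}]\label{teo:franks}
If $\mu$ is $\phi$-ergodic and $\rho_\mu(\tilde\phi)=0$, then $\tilde\phi$ has a fixed point.
\end{teo}

Firmo and Rib\'on \cite[Theorem 1.2]{FR} found a global fixed point for every nilpotent group $\langle H,\phi\rangle\subset\mathrm{Diff}^1_0(\TT)$, with $H$ normal, such that $\Fix(H)$ carries a $\phi$-ergodic measure $\mu$ with $\rho_\mu(\phi)=0$. In that setting the group acts on the support of $\mu$ through a cyclic group. We show that the theorem of Franks holds for nilpotent groups with no restriction on the support or on the regularity. A $G$-invariant measure is \emph{ergodic} if every $G$-invariant Borel set has measure $0$ or $1$, and a group is \emph{locally nilpotent} if its finitely generated subgroups are nilpotent.

\begin{teo}\label{teo:main}
Let $G$ be a locally nilpotent subgroup of $\Homeo_0(\TT)$. Then $G$ has a global fixed point if and only if it preserves an ergodic probability measure $\mu$ such that $\rho_\mu(\phi)=0$ for all $\phi\in G$. For any such $\mu$, the lifts $\tilde\phi$ with $\rho_\mu(\tilde\phi)=0$ have a common fixed point in $\R^2$.
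\end{teo}

The measure need not be ergodic for any single element of $G$. Ergodicity for the group cannot be dropped: the map $(x,y)\mapsto(x+\frac1{10}\cos2\pi y,\,y+\frac1{10}\sin2\pi y)$ has no fixed point, and it has two invariant measures with opposite rotation vectors.

The first consequence is that Theorems 1.2, 1.3 and 1.5 of \cite{FR} hold for homeomorphisms. Recall that $\phi\in\Homeo_0(\TT)$ is \emph{irrotational} if it has a lift whose rotation vector vanishes for all $\phi$-invariant measures.

\begin{cor}\label{cor:FR}
Let $G$ be a nilpotent subgroup of $\Homeo(\TT)$.
\begin{itemize}
\item[(i)] Suppose that $G=\langle H,\phi\rangle\subset\Homeo_0(\TT)$ and that $\Fix(H)$ carries a $\phi$-invariant ergodic measure $\mu$ with $\rho_\mu(\phi)=0$. Then $G$ has a global fixed point.
\item[(ii)] If all elements of $G$ are irrotational, then $G$ has a global fixed point.
\item[(iii)] The third derived group $G'''$ has a global fixed point. So does $G''$ if $G$ preserves orientation, and so does $G'$ if $G\subset\Homeo_0(\TT)$.
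\end{itemize}
\end{cor}

Finite orbits are characterized in the same way.

\begin{cor}\label{cor:finite}
A locally nilpotent group $G\subset\Homeo_0(\TT)$ has a finite orbit if and only if the subgroup $\rho_\mu(G)$ of $\R^2/\Z^2$ is finite for some invariant ergodic measure $\mu$. In that case some orbit has exactly $\sharp\rho_\mu(G)$ points.
\end{cor}

There are two obstacles to the proof. The first is that the Thurston decomposition used in \cite{FHP,Rib,FR} requires differentiability. In Section \ref{sec:thurston} we prove a substitute relative to a minimal set. In Section \ref{sec:plane} we use it to locate fixed points in the plane, following the method of \cite{FHP,Rib} of lifting the action to the universal covering of the complement of an invariant set. Section \ref{sec:irrot} then treats groups with a compact invariant set on which all rotation vectors vanish. The use of Atkinson's lemma there is adapted from \cite[Section 5]{FR}.

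The second obstacle is that the support of $\mu$ may contain minimal sets with non-zero rotation, and may meet the fixed point set of every element. Mean linking numbers with respect to $\mu$, as used for diffeomorphisms in \cite{BLFM}, are then not under control. In Section \ref{sec:proof} we show that a counterexample would act on an annulus and would have many ergodic measures that drift along it. Three of them would all be adjacent to $\mu$ in a natural vertical order, and this is impossible because $\mu$ has only two sides.

\smallskip
\noindent\emph{Conventions.} From now on homeomorphisms preserve orientation and actions need not be faithful. Invariant measures are Borel probability measures unless they are lifts. We write $\pi:\R^2\to\TT$ for the projection and $\tilde Y=\pi^{-1}(Y)$. Angles are measured in full turns. An isotopy relative to $K$ is one whose restriction to $K$ is constant.

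\section{Preliminaries}\label{sec:pre}

\subsection{Nilpotent groups}
Let $G$ be a finitely generated nilpotent group with word length $|\cdot|$. Its subgroups are finitely generated, and every subgroup of finite index contains a characteristic subgroup of finite index. Every subgroup $J_0$ begins a chain $J_0\lhd J_1\lhd\dots\lhd J_s=G$ with cyclic quotients. The group $G$ is a product of finitely many cyclic subgroups whose generators can be taken in any prescribed generating set. Finally, the usual estimates of word length in Mal'cev coordinates \cite{Gui} give
\begin{equation}\label{eq:length}
|c^n|=o(n)\quad(c\in G'),\qquad |h^ngh^{-n}|=o(n)\quad(g,h\in G).
\end{equation}

\subsection{Nielsen classes}
Let a finitely generated group $J$ act on the plane or the torus and preserve a non-empty closed set $K$. Let $y\in\Fix(J)\setminus K$, and let $U$ be the component of the complement of $K$ containing $y$. The universal covering $\hat U$ is a plane. Let $\hat J$ be the lift of the action that fixes a point over $y$. The projection of $\Fix(\hat J)$ is the \emph{class} of $y$ for $J$ relative to $K$. It consists of the fixed points joined to $y$ by a path in $U$ whose homotopy class is $J$-invariant. Classes are open and closed in $\Fix(J)\setminus K$.

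A class is \emph{rigid} if $J$ fixes no non-trivial element of $\pi_1(U,y)$. Then $\Fix(\hat J)$ projects homeomorphically onto it. For a single homeomorphism, lifting an isotopy relative to $K$ continues a class along the isotopy. The fixed point index of the class is unchanged provided that the class stays in a compact subset of $U$.

\subsection{Turning around a fixed point}
Let $K\subset\R^2$ be closed and $y\notin K$. An \emph{argument on $K$ at $y$} is a continuous real determination of $\arg(x-y)$ for $x\in K$. Equivalently, it is a lift of $K$ to the universal covering of $\R^2\setminus\{y\}$. If $K$ is compact and $J$-invariant and $J$ fixes $y$, we say that $K$ \emph{turns around} $y$ when no such lift is preserved by $J$ up to covering transformations.

Arguments can be continued along paths in $\R^2\setminus K$. Hence turning depends only on the class of $y$, and it is preserved by isotopies relative to $K$. The points around which $K$ turns form a bounded set, uniformly along such an isotopy. Indeed, if $B\supset K$ is a round disc, then $K$ does not turn around any point outside a round disc that contains $B$ and its images under the generators. We also note:

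\smallskip
\noindent(T) \emph{If $K$ is $f$-minimal and turns around $y$, then no lift of $f$ to the universal covering of $\R^2\setminus\{y\}$ has a bounded forward orbit over $K$.}
\smallskip

\noindent Otherwise the lift has a compact minimal set over $K$. This set is disjoint from its translates, so it projects homeomorphically onto $K$.

\begin{teo}[Le Calvez \cite{LC08}]\label{teo:lecalvez}
Let $O$ be a periodic orbit, of period at least $2$, of an orientation-preserving homeomorphism of $\R^2$. There is a fixed point $y$ such that the rotation number of $O$ in the annulus $\R^2\setminus\{y\}$ is non-zero in $\R/\Z$.
\end{teo}

\begin{teo}[B\'eguin, Crovisier and Le Roux {\cite[Theorem 1]{BCL}}]\label{teo:bcl}
Let $K$ be a closed set of fixed points of a surface homeomorphism $g$. If $g$ is isotopic to the identity relative to every finite subset of $K$, then it is isotopic to the identity relative to $K$.
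\end{teo}

\subsection{Pure mapping classes}
If $g$ fixes a finite set $E\subset\R^2$ pointwise, we denote by $g_E$ its mapping class on the sphere with marked points $E\cup\{\infty\}$. If $E'\subset\Fix(g)$ is a small perturbation of $E$, then sliding $E$ to $E'$ along segments conjugates $g_E$ to $g_{E'}$. A \emph{hole} of a subsurface is a component of its complement in the sphere, so it is a disc or a marked point. The \emph{outer} hole is the one containing $\infty$.

We use the following facts from Thurston's theory \cite{Iva}. The pure mapping class group of a marked sphere is torsion-free, so the centralizer of a pseudo-Anosov element in it is infinite cyclic. A pure class preserves each of its canonical reducing curves, and on each complementary piece it is trivial or pseudo-Anosov. Any curve that it preserves can be isotoped off the canonical curves and off the pseudo-Anosov pieces.

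\smallskip
\noindent(P) \emph{Let $F\subset E$ and let $g_F$ be pseudo-Anosov. There is a unique piece $X$ of $g_E$ that has the points of $F\cup\{\infty\}$ in distinct holes, and $g_E$ is pseudo-Anosov on $X$. If a pure braid on $E$ commutes with $g_E$ and is trivial on $F$, then any two of its strands that lie in distinct bounded holes of $X$ have linking number $0$.}
\smallskip

\noindent Indeed, each canonical curve has a side containing at most one point of $F\cup\{\infty\}$, which gives $X$. A power of the braid agrees on $X$ with a power of $g_E$, and forgetting $E\setminus F$ shows that the latter exponent is $0$. So the braid obtained by keeping one strand in each bounded hole is a power of the full twist. It is trivial on $F$, hence trivial.

\smallskip
\noindent(Q) \emph{Let $Q$ be a compact subsurface that is a neighbourhood of a compact set $K\subset\R^2$, and let $E\subset K$ be a finite set meeting every component of $Q$. A loop outside $Q$ that is contractible in $\R^2\setminus E$ is contractible in $\R^2\setminus K$. For non-contractible simple closed curves outside $Q$, isotopy and intersection numbers are the same in $\R^2\setminus E$ and in $\R^2\setminus K$.}
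\smallskip

\noindent This holds because a disc, bigon or annulus with boundary outside $Q$ that misses $E$ also misses $Q$.

\section{Rotational properties}\label{sec:rot}

In this section, and in Sections \ref{sec:irrot} and \ref{sec:proof}, we work with a finitely generated nilpotent group $G$ of homeomorphisms of $\R^2$ that commute with the integer translations. It also acts on $\TT$. A compact invariant set $Z\subset\TT$ is \emph{irrotational} for $g$ if $(g^nx-x)/n\to0$ uniformly on $\tilde Z$. It is irrotational for $G$ if it is so for every element.

An element $g$ moves points by $O(|g|)$. By \eqref{eq:length}, the elements of $G'$ are irrotational, as observed in \cite{FR}, and
\begin{equation}\label{eq:inv}
\|g^n(hx)-g^n(x)\|=o(n)\quad\text{uniformly in }x,\qquad g,h\in G.
\end{equation}
For $Z=\TT$, the second assertion of the next lemma is in \cite[Theorem 1.6]{FR}.

\begin{lem}\label{lem:rot}
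If $\nu$ is $G$-ergodic and $g\in G$, then $g^nx/n\to\rho_\nu(g)$ almost everywhere as $n\to\pm\infty$. If $m$ is a $g$-invariant measure on a compact $G$-invariant set $Z$, there is a $G$-invariant measure $\nu$ on $Z$ with $\rho_\nu(g)=\rho_m(g)$. In particular, $Z$ is irrotational unless it carries a $G$-ergodic measure $\nu$ with $\rho_\nu\neq0$.
\end{lem}

\begin{proof}
By \eqref{eq:inv} the Birkhoff limit of $g^nx/n$ is $G$-invariant, which proves the first assertion. Take a chain $\langle g\rangle=J_0\lhd\dots\lhd J_s=G$. The $J_i$-invariant measures on $Z$ that give $g$ the rotation vector $\rho_m(g)$ form a compact convex set. It is preserved by $J_{i+1}$, again by \eqref{eq:inv}. By amenability and induction all these sets are non-empty.
\end{proof}

\begin{lem}\label{lem:rank}
If $\nu$ and $\nu'$ are $G$-ergodic, then the image of $\rho_\nu-\rho_{\nu'}:G\to\R^2$ is contained in a line.
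\end{lem}

\begin{proof}
Suppose that $g,h$ have independent images $a,b$. Let $W$ be an iterated commutator in two letters that is non-trivial in the free group and is a law of $G$. Join the identity to $g$ and to $h$ by isotopies commuting with $\Z^2$. Concatenating them according to $W(g^n,h^n)=1$ gives a loop of homeomorphisms commuting with $\Z^2$, and this loop is contractible \cite{Ham}. So if $\pi z\ne\pi z'$, the difference of the trajectories of $z$ and $z'$ is a contractible loop in $\R^2\setminus\Z^2$.

By Lemma \ref{lem:rot}, for large $n$ and for most pairs $(z,z')$ with respect to $\nu\times\nu'$, this loop stays within $o(n)$ of the edge path spelled by $W$ in the grid $n(\Z a+\Z b)$. That path is not contractible in the complement of a set consisting of one integer point near the centre of each cell. This is a contradiction.
\end{proof}

Let $\D$ be the closed disc obtained by adding the circle of directions to $\R^2$. Then $G$ lies in the contractible group $\Homeo(\D,\partial\D)$. For $g$ in this group and $x\neq y$ in $\R^2$, let $A_g(x,y)$ be the variation of $\arg(g_tx-g_ty)$ along an isotopy in the group from the identity to $g$. We have $A_{gh}(x,y)=A_g(hx,hy)+A_h(x,y)$. For $g\in G$, the number $A_g(x,y)$ is small when $|g|/\|x-y\|$ is small. Thus \eqref{eq:length} shows that, whenever $\|h^nx-h^ny\|$ grows linearly,
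\begin{equation}\label{eq:angle}
A_{h^ng}(x,y)-A_{h^n}(x,y)\longrightarrow0\qquad\text{for all }g\in G.
\end{equation}
We put $A_g(x,\infty)=0$. The next lemma is a standard application of Le Calvez's transverse foliations.

\begin{lem}\label{lem:wind}
Let $x_0\in\R^2$ be a recurrent point of $f\in G$ that is not fixed. There are a neighbourhood $\Delta$ of $x_0$ and points $y,y'\in\Fix(f)\cup\{\infty\}$ such that, for every $x\in\Delta$,
\[ A_{f^n}(x,y)-A_{f^n}(x,y')\longrightarrow\infty \]
as $n\to\infty$ along the return times of $x$ to $\Delta$.
\end{lem}

\begin{proof}
By \cite[Corollary 1.3]{BCL} and \cite{LC05}, there is an isotopy from the identity to $f$ that commutes with $\Z^2$ and fixes a closed set $\Sigma$, together with an oriented foliation of $\R^2\setminus\Sigma$, such that every trajectory is homotopic in $\R^2\setminus\Sigma$ to a positively transverse path. Let $\Delta$ be a small disc about $x_0$. Every orbit segment from $\Delta$ to $\Delta$, closed up inside $\Delta$, is homotopic to a positively transverse loop $\Gamma$ through $x_0$.

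As a point moves along the leaf of $x_0$, the winding number of $\Gamma$ about it changes by one at each crossing, always in the same sense. So this leaf is not closed and meets $\Gamma$ finitely many times. By the Poincar\'e--Bendixson theorem, its $\omega$-limit set in the sphere contains a point $y\in\Sigma\cup\{\infty\}$ or is a closed leaf. In the second case no $\Gamma$ meets the closed leaf, and we take $y\in\Sigma\cup\{\infty\}$ on the side of it that does not contain $x_0$. Define $y'$ likewise from the $\alpha$-limit set. The winding numbers of every $\Gamma$ about $y$ and $y'$ differ by at least $1$, with a fixed sign. Summing over successive returns, and exchanging $y$ and $y'$ if necessary, gives the result.
\end{proof}

\section{A Thurston decomposition relative to a minimal set}\label{sec:thurston}

Throughout this section we consider the following setting.

\smallskip
\noindent$(*)$ \emph{A finitely generated nilpotent group $G=H\rtimes\langle\phi\rangle$ acts on $\R^2$, and $K\subset\Fix(H)$ is a compact $\phi$-minimal set with more than one point.}
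\smallskip

A \emph{system of discs} is a family of $r\ge2$ disjoint closed discs, each meeting $K$, whose interiors cover $K$ and which every element of $G$ permutes up to isotopy relative to $K$. One always exists if $K$ is finite. A class of $\phi$ relative to $K$ is \emph{good} if it is rigid, $K$ turns around its points, and its index is non-zero. The second condition makes the class compact.

\begin{lem}\label{lem:discs}
If there is a system of discs, then $\phi$ has a good class whose associated lift $\hat\phi$ extends to a lift of the action of $G$ to $\hat U$.
\end{lem}

\begin{proof}
Take a system with $r$ minimal. Let $W$ be the complement of the discs and $U\supset W$ the corresponding component of $\R^2\setminus K$. Collapsing the discs, we map $G$ onto a group $\Gamma$ of mapping classes of a plane with $r$ marked points. The group $H$ fixes these points and $\phi$ permutes them cyclically. The group $\Gamma$ is irreducible, since the outermost curves of a reducing system would give fewer discs. Being nilpotent, $\Gamma$ is therefore finite, or finite-by-cyclic with pseudo-Anosov elements \cite{Iva}. We realize it as a group of conformal maps in the first case, and of affine maps of a singular flat structure in the second.

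If the torsion subgroup of $\Gamma$ is non-trivial, it is conjugate to a group of rotations. Its centre $w$ is fixed by $\Gamma$, so it is not marked. Otherwise $\Gamma$ is cyclic, and we let $w$ be the point given by Theorem \ref{teo:lecalvez} for a generator and the marked orbit. In both cases $\Gamma$ is abelian, so for each lift of an element all marked points have the same rotation number about $w$. Modulo $\Z$ this number is a non-zero homomorphism on $G$. It vanishes on $H$, so it does not vanish on $\phi$.

Isotope each $\psi\in G$ relative to $K$ to a map $\psi'$ that preserves $W$ and agrees with the model away from small collars of the discs. Lift $\psi'$ so as to fix a point $\hat w\in\hat U$ over $w$, and lift the isotopy to get $\hat\psi$. The subgroup $\pi_1(W,w)$ has trivial centralizer in the free group $\pi_1(U,w)$. So $\hat\psi$ is determined by the automorphism it induces on this subgroup, and $\psi\mapsto\hat\psi$ is an action.

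Since $\phi'$ preserves no disc, $\hat\phi'$ fixes no edge of the tree dual to the lifts of $\partial W$. Hence its fixed points lie in the lift of $W$ through $\hat w$. A lift of a pseudo-Anosov map or of a non-trivial rotation has at most one fixed point, and the index of that point is non-zero \cite{JG}. Thus $\{w\}$ is a rigid class of $\phi'$ with non-zero index. The set $K$ turns around $w$ because its rotation number is not an integer. These properties pass to $\phi$ along the isotopy.
\end{proof}

\begin{lem}\label{lem:good}
The map $\phi$ always has a good class.
\end{lem}

\begin{proof}
We may assume that $K$ is infinite. Take a small disc $\Delta$ about $x\in K$, and let $n$ be the first return time of $x$ to its interior. Compose $\phi$ with a homeomorphism supported in $\Delta$ that sends $\phi^nx$ to $x$. The new map $\phi'$ has the same fixed points as $\phi$, agrees with $\phi$ near them, and has a periodic orbit $O\subset K$. As $\Delta$ shrinks, $O$ becomes dense in $K$.

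There is a disc $B$, independent of $\Delta$, that contains all points around which $K$ or $O$ turns. For $\Delta$ small, the following hold for fixed points in $B$. Points in one class of $(\phi,K)$ lie in one class of $(\phi',O)$. If the former class is not rigid, neither is the latter, by (Q). If $K$ does not turn around the former, then $O$ does not turn around the latter. Indeed, by compactness these facts involve only finitely many homotopies of paths and finitely many arguments on $K$.

By Lemma \ref{lem:discs}, $(\phi',O)$ has a good class. It is a finite union of rigid classes of $(\phi,K)$ around which $K$ turns, and one of these has non-zero index.
\end{proof}

\begin{pro}\label{pro:thurston}
Either every element of $H$ is isotopic to the identity relative to $K$, or there is a system of discs.
\end{pro}

\begin{proof}
Assume that $K$ is infinite and that the first alternative fails. By nilpotency there is $g\in H$ whose isotopy class relative to $K$ is non-trivial and commutes with those of all elements of $G$. So every $\psi\in G$ conjugates $g_E$ to $g_{\psi E}$ for finite $E\subset K$. By Theorem \ref{teo:bcl} some $g_E$ is non-trivial. Call a finite set or tuple $F$ in $K$ \emph{pseudo-Anosov} if $g_F$ is. The first two steps show that every such set lies in a maximal one.

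\smallskip
\noindent\emph{Step 1.} Let $F_0=(a_1,\dots,a_k)$ be pseudo-Anosov, so $k\geq3$. After a small perturbation it lies in a single $\phi$-orbit $\mathcal O$. We claim that there are $v=\phi^qg^m$ with $q\ge1$, an isotopy from the identity to $v$, and disjoint $v$-invariant clopen sets $M_i\subset K$ with $a_i\in M_i$, such that:
\begin{itemize}
\item[(a)] every tuple in $\Pi=M_1\times\dots\times M_k$ is pseudo-Anosov;
\item[(b)] if $v^nF_0$ is close to $F_0$, then the trajectory of $F_0$ under $v^n$, closed up by segments, is the trivial braid.
\end{itemize}

For a pseudo-Anosov tuple $F=(x_1,\dots,x_k)$, let $N_i(F)$ consist of $x_i$ and of the points $x\in K\setminus F$ such that $g_{F\cup\{x\}}$ preserves a curve enclosing exactly $x$ and $x_i$. By (P), $g_{F\cup\{x\}}$ preserves at most one essential curve. If $x$ is close to $x_j$, that curve is a small circle about $x_j$. Hence the condition $x\in N_i(F)$ is locally constant in $(F,x)$. So $N_i(F)$ is clopen and is a locally constant function of $F$. For $x\in N_i(F)$, sliding $x_i$ to $x$ inside the invariant curve conjugates $g_F$ to the class of $g$ on the new tuple. These slides are $G$-equivariant and locally constant up to homotopy. For $x$ near $x_i$ the slide follows a segment.

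The orbit closure $C_0$ of $F_0$ is a compact minimal set of tuples of distinct points, all pseudo-Anosov. Let $C_i$ consist of the tuples obtained from some $F\in C_{i-1}$ by replacing $x_i$ with a point of $N_i(F)$. Each $C_i$ is compact and invariant. So the sets $N_j(F)$, $F\in C_k$, form a finite $\phi$-invariant family. Let $M_i$ be the atom containing $a_i$ of the partition they generate. By induction on the number of changed coordinates, $\Pi\subset C_k$. Moreover $M_i\subset N_i(F)$ for all $F\in\Pi$. This gives (a), and the $M_i$ have a common period $q$ under $\phi$.

For $F,F'\in\Pi$, let $s(F,F')$ be the path of configurations that slides the coordinates of $F$ to those of $F'$ in order. For a pure braid $b$ on $F$ commuting with $g_F$, put $e(b)=(t,\ell)\in\mathbb Q\times\Z$. Here $t$ is the ratio of $b$ to $g_F$ in the cyclic centralizer, and $\ell$ is the linking number of the first two strands. The map $e$ is additive and injective, and it is unchanged under transport by slides or by $G$. The function
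\[ (F,F',F'')\longmapsto e\big(s(F,F')\,s(F',F'')\,s(F,F'')^{-1}\big) \]
on $\Pi^3$ is locally constant and $\phi^q$-invariant, and it vanishes at $(F_0,F_0,F_0)$. For each of its $3k$ variables, identify two points if substituting one for the other never changes the value. This gives finite clopen partitions permuted by $\phi^q$. So after shrinking the $M_i$ and increasing $q$, the function vanishes. That is, $s(F,F')s(F',F'')=s(F,F'')$.

Close the trajectory of $F_0$ under $\phi^q$ by $s(F_0,\phi^qF_0)^{-1}$, and let $(t,\ell)$ be the value of $e$ on this braid. By equivariance and the last identity, the value for $\phi^{qn}$ is $n(t,\ell)$. Replace $q$ by a multiple so that $t\in\Z$, and put $v=\phi^qg^{-t}$. For $v$ the first coordinate of $e$ is zero, and composing its isotopy with full rotations makes the second zero. The value for $v^n$ is then zero for all $n$, which is (b).

\smallskip
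\noindent\emph{Step 2. A pseudo-Anosov set $F\supset F_0$ has at most $q$ points.} Suppose not. We may assume $F\subset\mathcal O$, and then two points $x,x'$ of $F$ lie in one $v$-orbit. The closure $N$ of this orbit is $v$-minimal.

Consider the classes of $v$ relative to $K$ that have non-zero index and around which $N$ turns. There are finitely many. There is at least one, because a good class of $(v,N)$ is a union of classes relative to $K$. Applying $g$ and then following an isotopy relative to $K$ from $gvg^{-1}$ to $v$ permutes these classes. Hence for some $b\geq1$ and some $y$ in one of them, a lift of $g^b$ commutes, up to the lifted isotopy, with the lift of $v$ fixing $\hat y$. Isotope $g^b$ relative to $K$ to a map $g^*$ for which this lift fixes $\hat y$. Then $g^*$ and $v$ commute up to an isotopy relative to $K$ along which $y$ describes a contractible loop. So $v$ conjugates $g^*_{E\cup\{y\}}$ to $g^*_{vE\cup\{y\}}$ for every finite $E\subset K$.

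Let $E\subset\mathcal O$ be a finite set that meets every $M_i$. By (P), each tuple of $\Pi$ contained in $E$ determines a piece of $g^*_{E\cup\{y\}}$. Two tuples that differ in one coordinate determine the same piece, since a piece is determined by three marked points in distinct holes. So there is a single such piece $X(E)$, and $vX(E)=X(vE)$.

Call $n$ a \emph{close return} if $v^n$ moves the points of $E$ very little. Close returns have bounded gaps. Each of them gives a pure braid on $E\cup\{y\}$ that commutes with $g^*_{E\cup\{y\}}$ and is trivial on $F_0$. Denote its linking numbers by $\ell_n(\cdot,\cdot)$. To contradict (T), it suffices to find $j\in\Z$ such that one of $\ell_n(x,y)$ and $\ell_n(x',y)$ equals $jn$ for all close returns.

Suppose that $y$ lies in a bounded hole of $X(E)$ for some $E\supset F$. One of $x,x'$ lies in another bounded hole, and (P) gives the contradiction with $j=0$.

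Suppose instead that $y$ lies in the outer hole for all $E\supset F$. Let $D(E)$ be the disc complementary to that hole. If $E\subset E'$, then $\partial D(E')$ is $g^*$-invariant relative to $E\cup\{y\}$. So it can be isotoped off $X(E)$, and $D(E)\subset D(E')$ up to isotopy. Lifting these discs therefore defines a determination of $\arg(\cdot-y)$ on $\mathcal O\cap\bigcup M_i$, unique up to an integer constant. It is preserved by $v$ up to a constant. It is continuous at $a_1$, because adding a point very near $a_1$ to $F$ does not change $D(F)$. Hence $\ell_n(a_1,y)=jn$ for some $j$ and all close returns. The return braids on $F\cup\{y\}$ preserve $\partial D(F)$, so $\ell_n(x,y)=\ell_n(a_1,y)$. This is again a contradiction.

\smallskip
\noindent\emph{Step 3. A reducing curve relative to $K$.} We choose finite sets $E_0\subset E_1\subset\cdots$ with dense union in $K$, canonical curves $c_n$ of $g_{E_n}$, and subsurfaces $X_n$ having $c_n$ as a boundary curve. We arrange that $c_{n+1}$ is isotopic to $c_n$ relative to $E_n$.

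If there are pseudo-Anosov sets, take a maximal one $F_1$, and let $E_0$ be $F_1$ together with one more point. Let $X_n$ be the piece given by (P). By maximality each of its holes contains exactly one point of $F_1\cup\{\infty\}$, so $g$ acts on $X_n$ as $g_{F_1}$. Let $c_n$ bound the hole containing the extra point.

If there are no pseudo-Anosov sets, every $g_E$ is a product of Dehn twists about disjoint curves. Start from $g_{E_0}\neq1$ and a curve $c_0$ with non-zero twist. The twist on $c_n$ is the sum of the twists of $g_{E_{n+1}}$ on the curves that become isotopic to $c_n$. So we can choose $c_{n+1}$ with non-zero twist. Let $X_n$ be an annulus along $c_n$.

In both cases the translation length of $g$ on the curve complex of $X_n$ is bounded below independently of $n$ \cite{MM}. Disjoint curves have uniformly close subsurface projections \cite{MM}. Hence there is $p$, independent of $n$, with the following property: if a curve $\alpha$ crosses $c_n$ essentially, then no curve disjoint from both $\alpha$ and $g^p\alpha$ does.

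Choose $\varepsilon$ so that a disc of radius $\varepsilon$ contains at most one point of $E_0$. Such a disc cannot contain $c_n$, even up to isotopy. Choose $\delta$ so that $B(x,4\delta)\cup g^pB(x,4\delta)\subset B(x,\varepsilon/2)$ for all $x\in K$. Suppose that a circle about $x$ of radius at most $4\delta$ crossed $c_n$ essentially. Then so would a circle about $x$ of radius between $\varepsilon/2$ and $\varepsilon$, contrary to the choice of $p$. So $c_n$ can be isotoped, relative to $E_n$, off any one disc of radius at most $4\delta$ centred on $K$. Here all circles are chosen to miss $\bigcup E_n$.

Cover $K$ by the interiors of finitely many discs $B_j$ in general position, of radius at most $\delta$ and with centres in some $E_{n_0}$. Let $Q=\bigcup B_j$ and $n\ge n_0$. Consider the tree dual to the lifts of $c_n$ to the universal covering of $\R^2\setminus E_n$. The stabilizer of a lift of $B_j\setminus E_n$ fixes a vertex. This vertex is unique, since a loop about a puncture fixes no edge. Overlapping lifts give the same vertex, because two overlapping discs lie in one disc of radius at most $4\delta$. So the fundamental group of each component of $Q\setminus E_n$ fixes a vertex, and no curve in $Q$ crosses $c_n$ essentially. It follows that $c_n$ can be isotoped off $\partial Q$. If it then lies in $Q$, it is parallel to a boundary curve. In either case it can be isotoped off $Q$. By (Q), a single curve $c\subset\R^2\setminus Q$ represents $c_n$ for all $n\geq n_0$.

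\smallskip
\noindent\emph{Step 4.} By (Q), $gc$ is isotopic to $c$ in $\R^2\setminus K$. So for $\psi\in G$ the curve $\psi c$ is $g$-invariant up to isotopy. It can therefore be isotoped off the canonical curve $c$ relative to every $E_n$ with $n\ge n_0$, and hence relative to $K$. The clopen subsets of $K$ enclosed by the curves $\psi c$ are thus nested or disjoint. They have equal mass for an invariant measure on $K$, which has full support, so they are equal or disjoint. They form a finite partition of $K$ with at least two members. Disjoint curves that enclose the same member are isotopic in $\R^2\setminus K$. So the curves $\psi c$ give a system of discs.
\end{proof}

\section{Localization of fixed points in the plane}\label{sec:plane}

\begin{pro}\label{pro:lift}
In the setting $(*)$, $\phi$ has a good class whose associated lift $\hat\phi$ extends to a lift of the action of $G$ to $\hat U$.
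\end{pro}

\begin{proof}
By Lemma \ref{lem:discs} and Proposition \ref{pro:thurston}, we may assume that all elements of $H$ are isotopic to the identity relative to $K$. Take a good class, by Lemma \ref{lem:good}. It is rigid, so $U$ is not an annulus and $\pi_1(U)$ has trivial centre. Each element of $H$ has a unique lift commuting with the covering transformations. These lifts form an action of $H$ that is normalized by $\hat\phi$.
\end{proof}

For $C^1$-diffeomorphisms, part (a) below is due to Franks, Handel and Parwani \cite{FHP} in the abelian case and to Rib\'on \cite{Rib} in general. We need it for homeomorphisms, together with the localization in (b), so we include a proof.

\begin{pro}\label{pro:plane}
Let a finitely generated nilpotent group $G$ act on $\R^2$.
\begin{itemize}
\item[(a)] If $G$ preserves a non-empty compact set, it has a global fixed point.
\item[(b)] In the setting $(*)$, $K$ turns under $\phi$ around some global fixed point of $G$.
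\end{itemize}
\end{pro}

\begin{proof}
Suppose that (a) holds for all subgroups of a group $J$. Climbing a subnormal chain from $\langle f\rangle$ to $J$ gives:

\smallskip
\noindent$(\dagger)$ if $\Fix(f)$ is non-empty and compact for some $f\in J$, then so is $\Fix(J)$.
\smallskip

\noindent Applied in $\hat U$, this shows that (b) holds for $J$, by Proposition \ref{pro:lift}. So it suffices to prove (a).

We may assume that $G$ is torsion-free, since it is a quotient of a torsion-free finitely generated nilpotent group. Take a central series $1=H_0\subset\dots\subset H_n=G$ with infinite cyclic quotients. We use induction on the Hirsch length $n$. For $n\le1$ the result is Brouwer's theorem. Let $n\geq2$, and suppose that $G$ has no global fixed point.

For each $j\le n-1$ there is a non-empty compact $G$-invariant set $K_j\subset\Fix(H_j)$. This holds for $j=0$. If $j<n-1$ and $K_j$ meets $\Fix(H_{j+1})$, take the intersection. Otherwise (b) for $H_{j+1}$ shows that $K_j$ turns under $H_{j+1}$ around some point of $\Fix(H_{j+1})$. Such points form a bounded $G$-invariant set, and we take its closure.

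Write $H_{n-1}=\langle H_{n-2},g\rangle$ and $G=\langle H_{n-1},f\rangle$. Note that $G/H_{n-2}\cong\Z^2$. For an action on a plane $P$ without global fixed points, put
\[ X(P)=\Fix\langle H_{n-2},f\rangle,\qquad Y(P)=\Fix\langle H_{n-2},g\rangle . \]
These are disjoint closed invariant sets. Proposition \ref{pro:lift} for a minimal subset of $K_{n-1}$, together with $(\dagger)$, gives a plane $P_1$ in which $X(P_1)$ is non-empty and compact.

Given such a plane $P_i$, take a minimal set $L\subset X(P_i)$. Proposition \ref{pro:lift} for $(L,g)$ and $(\dagger)$ give, after projection, a compact minimal set $K\subset Y(P_i)$ around whose points $L$ turns under $g$. Proposition \ref{pro:lift} for $(K,f)$ then gives a plane $P_{i+1}$ that covers a component of $P_i\setminus K$. The set $X(P_{i+1})$ is non-empty and compact, and it embeds in $X(P_i)$. Its image does not contain $L$. Indeed, for $x\in K$ the map $P_{i+1}\to P_i$ factors through the universal covering of $P_i\setminus\{x\}$, so otherwise $L$ would not turn around $x$.

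The images of the sets $X(P_i)$ in $P_1$ thus decrease strictly. On the other hand, each map $P_i\to P_1$ is a covering over every component of $P_1\setminus Y(P_1)$ that it reaches. So each image is a union of classes of $\langle H_{n-2},f\rangle$ relative to $Y(P_1)$. The compact set $X(P_1)$ has only finitely many classes, a contradiction.
\end{proof}

\section{Irrotational sets}\label{sec:irrot}

We return to a group $G$ as in Section \ref{sec:rot}. Let $Y\subset\TT$ be a non-empty compact set that is invariant and irrotational for $c\in G$, and let $p\in\Fix(c)\setminus\tilde Y$. An argument $\theta$ on $\tilde Y$ at $p$ is \emph{$c$-invariant} if $\theta(cy)=\theta(y)+A_c(y,p)$ for all $y$. A point $y\in\tilde Y$ \emph{winds around} $p$ if, for some sequence $n_j$,
\[ c^{n_j}y\to y\qquad\text{and}\qquad|A_{c^{n_j}}(y,p)|\to\infty . \]
Winding excludes an argument that is invariant under a positive power of $c$. Both winding and the existence of an invariant argument depend only on the class of $p$ relative to $\tilde Y$.

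\begin{lem}\label{lem:line}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $c$ fixes an element of $\pi_1(\TT\setminus Y,\pi p)$ whose image $u\in\Z^2$ is non-zero;
\item[(ii)] $h^np/n\to u\ne0$ as $n\to\pm\infty$, for some $h\in G$ for which $Y$ is invariant and irrotational.
\end{itemize}
Then there is a $c$-invariant argument on $\tilde Y$ at $p$, and $c$ has a recurrent point in $\tilde Y$. In case (ii) the argument is invariant under all elements of $G$ that fix $p$ and preserve $Y$.
\end{lem}

\begin{proof}
Fix values $\alpha^\pm$ of $\arg(\mp u)$. In case (i) the loop lifts to a periodic path $\gamma:\R\to\R^2\setminus\tilde Y$ through $p$. Let $\theta^\pm(y)$ be the value of $\arg(y-p)$ whose continuation $\arg(y-\gamma(t))$ tends to $\alpha^\pm$ as $t\to\pm\infty$. In case (ii), let $\theta^\pm(y)$ be the value such that $\theta^\pm(y)+A_{h^n}(y,p)\to\alpha^\pm$ as $n\to\pm\infty$. These are arguments on $\tilde Y$. They are invariant because $A_c(y,p+nu)\to0$ in case (i), and by \eqref{eq:angle} in case (ii).

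The function $\theta^+-\theta^-$ is $c$-invariant. In any strip $|\langle y-p,u\rangle|\le L$, it takes two different constant values near the two ends. For large $L$, every point of $\tilde Y$ has integer translates near both ends. Hence $c^ny$ is bounded along any set of times for which $\langle c^ny-y,u\rangle$ is bounded. Take a $c$-ergodic measure on $Y$. Atkinson's theorem \cite{Atk}, that an integrable real cocycle with zero mean over an ergodic system is recurrent, gives infinitely many such times for almost every $y$. So almost no orbit in $\tilde Y$ tends to infinity, and almost every point is recurrent.
\end{proof}

\begin{lem}\label{lem:step}
Let $J=\langle H,c\rangle\subset G$ with $H$ normal in $J$. Let $Y$ be a non-empty compact set, invariant and irrotational for $c$, with $\tilde Y\subset\Fix(H)$. Then some $p\in\Fix(c)$ has a finite $J$-orbit in $\R^2$. If $c$ has a recurrent point in $\tilde Y$, we can choose $p$ so that either $p\in\tilde Y$ or some point of $\tilde Y$ winds around $p$.
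\end{lem}

\begin{proof}
Suppose first that $c$ has a bounded orbit in $\tilde Y$, and take a compact minimal set in $\tilde Y$. If it is a point, we are done. Otherwise apply Proposition \ref{pro:plane}(b) to $H\rtimes\Z$. Winding follows from (T), because the returns to any neighbourhood have bounded gaps.

Suppose now that $c$ has no bounded orbit in $\tilde Y$. If it has a recurrent point there, then by Lemma \ref{lem:wind} this point winds around some $p_0\in\Fix(c)$. Otherwise let $p_0$ be any fixed point of $c$, given by Theorem \ref{teo:franks}. In both cases no point of the class of $p_0$ satisfies (i) or (ii) of Lemma \ref{lem:line}.

The class $N$ of $\pi p_0$ relative to $Y$ is compact. We claim that it is rigid. Otherwise, since (i) fails, $c$ fixes the homotopy class of a non-contractible loop $\beta$ in $\R^2\setminus\tilde Y$. Take a finite set $E\subset\tilde Y$, minimal for inclusion, such that $\beta$ is not contractible in $\R^2\setminus E$. Each $c^nE$ has the same property, so it lies in any round disc containing $\beta$. This gives a bounded orbit, which we have excluded.

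Take a chain $\langle c\rangle=J_0\lhd\dots\lhd J_s=J$. We show by induction that some subgroup $J_i^0$ of finite index in $J_i$, containing $c$, fixes a point of $N$. Given such a point, its class $N'\subset N$ for $J_i^0$ is compact and rigid. It is one of the finitely many classes of $J_i^0$ contained in $\pi\Fix(c)$. By \eqref{eq:inv} the normalizer of $J_i^0$ permutes these classes. So the elements of $J_{i+1}$ that normalize $J^0_i$ and preserve $N'$ form a subgroup $J_{i+1}^0$ of finite index. Each of them has a unique lift to $\hat U$ that preserves the compact set $\Fix(\hat J_i^0)$. These lifts form an action, and Proposition \ref{pro:plane}(a) completes the induction.

We obtain a point $p$ in the class of $p_0$ such that $\pi p$ has a finite $J$-orbit. If the orbit of $p$ were infinite, some $h\in H$ would move $p$ by a non-zero integer vector. Then (ii) would hold, which it does not.
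\end{proof}

\begin{pro}\label{pro:irrot}
If $G$ has a non-empty compact invariant irrotational set in $\TT$, then it has a global fixed point in $\R^2$.
\end{pro}

\begin{proof}
Choose such a set $Z$ for which the pointwise stabilizer $H$ of $\tilde Z$ has maximal Hirsch length. If $G/H$ is finite, apply Proposition \ref{pro:plane}(a). Otherwise take $c\in G$ that is central and of infinite order modulo $H$. The group $J=\langle H,c\rangle$ is normal in $G$.

Let $p$ be given by Lemma \ref{lem:step} for $Y=Z$, with the additional property if $c$ has a recurrent point in $\tilde Z$. Let $J^0$ be a characteristic subgroup of finite index in $J$ that fixes $p$. Let $Z'$ be the closure of the $G$-orbit of $\pi p$. Then $J^0$ fixes $\tilde Z'$ pointwise, so $Z'$ is not irrotational, by maximality. In particular $p\notin\tilde Z$. By Lemma \ref{lem:rot}, some $p'\in\tilde Z'\setminus\tilde Z$ satisfies (ii) of Lemma \ref{lem:line}.

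Apply that lemma to $p'$ and a power of $c$ lying in $J^0$. It gives a recurrent point in $\tilde Z$, so some point of $\tilde Z$ winds around $p$. It also gives a $J^0$-invariant argument on $\tilde Z$ at $p'$. Such an argument then exists at all nearby points of $\Fix(J^0)$, and these include an integer translate of a point $gp$ with $g\in G$. Since $J^0$ is normal in $G$, there is an invariant argument at $p$. This contradicts the winding.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

A global fixed point gives a Dirac measure with the required property. Conversely, let $\mu$ be given. The lifts with zero rotation vector form a group isomorphic to $G$. By \eqref{eq:inv} and ergodicity, each such lift $g$ satisfies $g^nx/n\to0$ almost everywhere. So for a finitely generated subgroup, almost all ergodic components of $\mu$ have zero rotation. The fixed point sets of these subgroups are closed and $\Z^2$-invariant. By compactness of $\TT$ it suffices to treat a finitely generated group.

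Thus let $G$ be as in Section \ref{sec:rot}, and let $\mu$ be ergodic with $\rho_\mu=0$. \emph{We assume that $G$ has no global fixed point in $\R^2$} and derive a contradiction. By Propositions \ref{pro:plane} and \ref{pro:irrot}, $G$ has no bounded orbit and no non-empty irrotational set.

\subsection{Reduction to the annulus}\label{sub:chain}
Let $f\in G$, and let $y_0$ be any fixed point of $f$; there is one by Theorem \ref{teo:franks}. Refining a central series, choose a chain
\[ \langle f\rangle=J_0\lhd\dots\lhd J_s=\langle f,G'\rangle,\qquad J_{i+1}=\langle J_i,c_i\rangle,\quad c_i\in G'. \]
Suppose that $y_i$ has a finite $J_i$-orbit. Apply Lemma \ref{lem:step} to $c_i$, to a characteristic subgroup of finite index in $J_i$ that fixes $y_i$, and to the closure $Y_i$ of the $c_i$-orbit of $\pi y_i$. This gives a point $y_{i+1}$ with a finite $J_{i+1}$-orbit. Since $J_s$ is normal in $G$, a subgroup of finite index in $J_s$ fixes the whole $G$-orbit of $y_s$. The closure of the orbit of $\pi y_s$ is not irrotational. So it carries an ergodic measure $\nu$ with $\rho_\nu\ne0$ and $\rho_\nu(f)=0$.

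\begin{lem}\label{lem:annular}
After conjugation by an element of $\mathrm{SL}(2,\Z)$, the second coordinate of $gx-x$ is bounded uniformly in $g\in G$ and $x\in\R^2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:rank} applied to $\nu$ and $\mu$, each ergodic $\nu$ with $\rho_\nu\ne0$ has $\rho_\nu=\lambda_\nu w_\nu$, where $\lambda_\nu\in\mathrm{Hom}(G,\R)$ and $w_\nu\in\R^2$. Since $f$ was arbitrary above, two of these forms, say $\lambda_1$ and $\lambda_2$, are linearly independent. By Lemma \ref{lem:rank}, measures with independent forms have parallel vectors. Hence all the $w_\nu$ lie on one line. By Lemma \ref{lem:rot} this line contains the rotation set of every element of $G$.

For a suitable $g$, the two chosen measures give rotation vectors of opposite directions. The rotation set of $g$ is then a segment with $0$ in its interior. By Le Calvez and Tal \cite[Theorem C]{LT}, a segment of irrational slope with a rational interior point is not a rotation set. So the line is rational, and we may take it horizontal. By D\'avalos \cite[Theorem B]{Dav}, a lift whose rotation set is a non-degenerate segment of the horizontal axis has iterates with uniformly bounded vertical displacement. This applies to all $g$ with $\lambda_1(g)\ne0$. These elements generate $G$, so $G$ is a product of finitely many cyclic groups generated by them.
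\end{proof}

Let $T$ be the translation by $(1,0)$ and put $\An=\R^2/\langle T\rangle$. All $G$-orbits in $\An$ are bounded. From now on measures live on $\An$, where Lemma \ref{lem:rot} holds with the same proof. We write $\rho_\nu=(\lambda_\nu,0)$, and we denote by $\tilde\nu$ the $T$-invariant lift of $\nu$. Lift $\mu$ to $\An$, restrict it to a bounded invariant set, and take a typical ergodic component. This gives an ergodic measure on $\An$, still called $\mu$, with $\lambda_\mu=0$. It has no atoms, since an atom would give a finite orbit in $\R^2$.

A \emph{barrier} is an ergodic measure $\nu$ on $\An$ such that $\lambda_\nu\neq0$ and all points in the support of $\tilde\nu$ have finite $G'$-orbits.

In the construction above, $c_i$ now has recurrent points in $\tilde Y_i$, by Lemma \ref{lem:annular} and Atkinson's theorem. So we may use the second part of Lemma \ref{lem:step}. After translating $y_{i+1}$ vertically, we get the following.

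\smallskip
\noindent(W) \emph{The closure of the $\langle c_i,T\rangle$-orbit of $y_i$ contains a point that is equal to $y_{i+1}$ or winds around $y_{i+1}$ under $c_i$.}
\smallskip

Let $Z\subset\R^2$ be the closure of the $\langle G,T\rangle$-orbit of $y_s$. A power of $f$ fixes $Z$ pointwise, and $Z/\langle T\rangle$ carries a barrier $\nu_f$ with $\lambda_{\nu_f}(f)=0$. Both $Z$ and $\nu_f$ depend on $y_0$, which will be chosen in Lemma \ref{lem:adjacent}.

\subsection{Heights and lines}
Suppose that $(g^np-g^np')/n\to(a,0)$ as $n\to\pm\infty$, with $a>0$. The \emph{height} of $p$ with respect to $p'$ is
\[ \eta(p,p')=\lim_{n\to\infty}\big(A_{g^n}(p,p')-A_{g^{-n}}(p,p')\big)\in\tfrac12+\Z . \]
We write $p\succ p'$, and say that $p$ passes above $p'$, if $\eta(p,p')<0$. Using $g^{-1}$ we get $\eta(p',p)=-\eta(p,p')$. By \eqref{eq:angle}, heights are invariant under $G$, and they are clearly invariant under $T$.

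If $\nu,\nu'$ are ergodic and $\lambda_\nu\neq\lambda_{\nu'}$, then $\eta$ is defined $\tilde\nu\times\tilde\nu'$-almost everywhere and does not depend on $g$. Indeed, if $h$ is another choice, then \eqref{eq:angle} gives
\[ \lim_nA_{h^n}(p,p')=A_{g^m}(p,p')+\lim_nA_{h^n}(g^mp,g^mp'). \]
By the theorems of Egorov and Poincar\'e, there are arbitrarily large $m$ for which the Birkhoff averages of $h$ at $g^mp$ and $g^mp'$ converge at a fixed rate. Along these $m$ the last term tends to $0$. The same argument applies to negative times.

Fix $f\in G$ and a barrier $\nu$ with $\lambda=\lambda_\nu(f)\ne0$. We suppose $\lambda>0$; otherwise use $f^{-1}$ in the following definitions. A point $x$ is \emph{slow} if $f^nx/n\to0$, and a point $z$ is \emph{fast} if $f^nz/n\to(\lambda,0)$, as $n\to\pm\infty$.

Let $E$ be a finite set of slow points and let $z$ be fast. For large $n$, pull back by $f^n$ the horizontal ray going right from $f^nz$, and pull back by $f^{-n}$ the ray going left from $f^{-n}z$. Together they form a path in $\D\setminus E$ joining the two horizontal directions. Its homotopy class does not depend on $n$. We call it the \emph{line} $P(z;E)$. Its total angle about $x\in E$ is $\eta(z,x)$. It is locally constant as a point of $E$ varies in a set $\Fix(f^m)$. Moreover
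\[ gP(z;E)=P(gz;gE)\qquad\text{for }g\in\langle G,T\rangle , \]
because $f^ngf^{-n}$ is isotopic to the identity through maps that move points by $o(n)$.

A line $P(z;x,y)$ is \emph{standard} if it has a representative that crosses exactly once a vertical line separating $x$ from $y$. For given $x$ and $y$, a standard line is determined by its two heights.

\begin{lem}\label{lem:standard}
Let $y\in\Fix(f^m)$, $m\geq 1$.
\begin{itemize}
\item[(a)] If $x$ is slow and $z$ is fast, then $P(z;T^jx,y)$ is standard for all large $|j|$, locally uniformly in $y$.
\item[(b)] Suppose that the $g$-orbit of $y$ lies in $\Fix(f^m)$ and that $g^ny/n\to u\neq0$ as $n\to\pm\infty$. For $\tilde\mu\times\tilde\nu$-almost every $(x,z)$ and every $k$, there are arbitrarily large positive and negative $n$ such that $P(g^nz;g^nx,g^ny)$ and $P(g^nT^kz;g^nx,g^ny)$ are both standard.
\end{itemize}
\end{lem}

\begin{proof}
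Consider triples for which $\|f^nx-x\|$, $\|f^ny-y\|$ and $\|f^nz-z-n(\lambda,0)\|$ are bounded by a fixed function that is $o(n)$. Suppose that the horizontal distance $d$ from $x$ to $y$ tends to infinity and that $\|z-x\|=O(d)$. Then $z$ overtakes both points during a time interval $|n|\le O(d)$. During this interval $x$ and $y$ stay in discs of radius $o(d)$, and $z$ stays within $o(d)$ of a uniform horizontal motion. The line is represented by the trajectory of $z$, modified inside the two discs. This path leaves the first disc for good before it enters the second. So the line is standard for large $d$.

This proves (a). For (b), the theorems of Egorov and Poincar\'e give arbitrarily large times of both signs at which $g^nx$ and $g^nz$ satisfy such a fixed bound.
\end{proof}

Lines single out values of the angle between two points. Say that one or two paths as above \emph{separate} two points $y,p\in E$ if they cannot be homotoped off any arc from $y$ to $p$ that avoids the rest of $E$. A single line with different heights at $y$ and $p$ separates them. Let $g\in\Homeo(\D,\partial\D)$ fix $E$ pointwise and fix the homotopy classes of the paths. By the description of fixed subgroups of surface homeomorphisms \cite{JS,JG}, $g$ is isotopic relative to $E\cup\partial\D$ to a map supported in disjoint discs that the paths can avoid. So if the paths separate $y$ and $p$, then $A_g(y,p)=0$.

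Choose a real value of $\arg(y-p)$ for one separating configuration of each topological type, and transport it by homeomorphisms. By the previous paragraph, this assigns to every separating configuration $\mathcal C$ a well-defined value $\theta(\mathcal C)$ of $\arg(y-p)$ with
\begin{equation}\label{eq:gauge}
\theta(g\,\mathcal C)=\theta(\mathcal C)+A_g(y,p)\qquad\text{for all }g\in\Homeo(\D,\partial\D).
\end{equation}
In particular $\theta$ varies continuously under small motions of the points.

\subsection{Densities}
Call a triple $(x,y,z)$ \emph{$k$-twisted} if the lines $P(z;x,y)$ and $P(T^kz;x,y)$ are different although they have the same height at $x$ and the same height at $y$. For an $f$-periodic point $y$, put
\begin{align*}
S(y)&=\{z: z\succ y\},\\
S_k(y)&=\{(\bar x,z)\in\An\times\R^2:(x,y,z)\text{ is $k$-twisted for some lift $x$ of $\bar x$}\}.
\end{align*}
The set $S(x)$ is defined in the same way for every slow point $x$. The \emph{density} of a set $S\subset\An\times\R^2$ is
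\[ \lim_{R\to\infty}\frac1{2R}\,(\mu\times\tilde\nu)\{(\bar x,z)\in S:|z_1|\le R\}, \]
where $z_1$ is the first coordinate of $z$. Densities of subsets of $\R^2$ are defined likewise. Densities are invariant under $\langle G,T\rangle$, since each element has bounded displacement.

Let $\mathcal D$ be the set of $(\bar x,z)$ such that $z_1\le0$ and $(f^{mn}z)_1>0$ for all $n\ge1$. It is a fundamental domain for $f^m$. Its mass is the net flux of $f^m$ through $\{z_1=0\}$, which is $m\lambda$. A fast $f^m$-orbit spends time $(2R/m\lambda)(1+o(1))$ in $\{|z_1|\le R\}$. So Fatou's lemma, applied to a set and to its complement, shows that
\begin{equation}\label{eq:density}
\text{an $f^m$-invariant set $S$ has density }\ (\mu\times\tilde\nu)(S\cap\mathcal D)/m\lambda .
\end{equation}
In particular, such a set is null if its density is zero. Denote the densities of $S(y)$ and $S_k(y)$ by $\delta(y)$ and $\delta_k(y)$.

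\begin{lem}\label{lem:density}
For every $y_0\in\Fix(f)$, we have $\delta(y)=\delta(y_0)$ for all $y$ in the associated set $Z$, and $\delta_k(y_0)=0$ for all $k$.
\end{lem}

\begin{proof}
The functions $\delta$ and $\delta_k$ take equal values at periodic points that lie in one $\langle G,T\rangle$-orbit. They are continuous on each $\Fix(f^m)$. Indeed, for almost every $(\bar x,z)$, membership in $S(y)$ and in $S_k(y)$ is constant near a given $y$. For $S_k$ this uses Lemma \ref{lem:standard}(a), by which only finitely many lifts of $\bar x$ matter. Continuity now follows from \eqref{eq:density}.

Next suppose that $y$ winds around $p$ under $c\in G'$, as in (W). We claim that $S(y)=S(p)$ and $S_k(y)=S_k(p)$ up to null sets. Fix a fast point $z$ in the support of $\tilde\nu$. Its $c$-orbit is finite. So we may assume that $c^{n_j}z$ is a constant $z'$ along the sequence that defines the winding.

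If $\eta(z,y)\ne\eta(z,p)$, then $P(z;y,p)$ separates $y$ and $p$. The image of this configuration under $c^{n_j}$ is $P(z';c^{n_j}y,p)$, and its value $\theta$ converges as $j\to\infty$. By \eqref{eq:gauge}, $A_{c^{n_j}}(y,p)$ is bounded, a contradiction.

Now consider the points $\bar x$ that have a lift $x$ for which exactly one of $(x,y,z)$ and $(x,p,z)$ is $k$-twisted. There are finitely many such lifts; take the leftmost one. The lines $P(z;x,y,p)$ and $P(T^kz;x,y,p)$ separate $y$ and $p$, since otherwise we could slide $y$ to $p$ without changing them. Push forward $\mu$, restricted to this set of points $\bar x$, by the resulting function $\theta$. We get a finite measure $\sigma(y,z)$ on $\R$. By local constancy, $\sigma(c^{n_j}y,z')$ converges to $\sigma(y,z')$ against bounded continuous functions. By \eqref{eq:gauge}, it is the translate of $\sigma(y,z)$ by $A_{c^{n_j}}(y,p)$, which tends to infinity. So $\sigma(y,z)=0$, and the claim follows.

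By (W), the functions $\delta$ and $\delta_k$ therefore have the same values at $y_0,\dots,y_s$, and hence on all of $Z$. Finally take a $\tilde\nu_f$-typical point $y\in Z$ and an element $g$ with $\lambda_{\nu_f}(g)\neq0$. Being $k$-twisted is invariant under $g$, and a triple whose two lines are standard is not $k$-twisted. So Lemma \ref{lem:standard}(b) gives $\delta_k(y)=0$.
\end{proof}

\begin{lem}\label{lem:adjacent}
For each $f\in G$ there is $y_0\in\Fix(f)$ with the following property. For every barrier $\nu$ with $\lambda_\nu(f)\neq0$, the set $S(x)$ has density $\delta(y_0)$ for $\tilde\mu$-almost every $x$.
\end{lem}

\begin{proof}
The upper and lower densities of $S(x)$ are invariant under $\langle G,T\rangle$, so they are constant almost everywhere. If $\tilde\mu(\Fix f)>0$, take $y_0$ in the support of the restriction of $\tilde\mu$ to $\Fix(f)$, and use the continuity of $\delta$.

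Otherwise, by Atkinson's theorem, the support of $\tilde\mu$ contains a recurrent point of $f$ that is not fixed. Let $\Delta,y,y'$ be given by Lemma \ref{lem:wind}. Suppose that $y\ne\infty$ and that the property fails for $y$ and some barrier $\nu$. Then for almost every $x$, a set of points $\bar z\in\An$ of positive $\nu$-measure have a lift $z$ with $\eta(z,x)\neq\eta(z,y)$. Enumerate all pairs of distinct heights, and take the first pair that occurs among the lifts of $\bar z$. By Lemma \ref{lem:density}, $\delta_k(y)=0$ for all $k$. So almost surely all lifts with this pair of heights give the same line, and this line separates $x$ and $y$. By \eqref{eq:gauge} we get a measurable function, defined on an $f$-invariant set, with
\[ \theta(fx,f\bar z)=\theta(x,\bar z)+A_f(x,y). \]

If the property also fails for $y'$ and some barrier $\nu'$, we get a function $\theta'(x,\bar z')$ in the same way. If $y$ or $y'$ is $\infty$, we use the zero function for it. There is then a subset of $\Delta\times\An\times\An$ of positive $\tilde\mu\times\nu\times\nu'$-measure on which both functions are defined and bounded. The diagonal action of $f$ is conservative, by Atkinson's theorem. So some orbit returns infinitely often to this subset, and $A_{f^n}(x,y)-A_{f^n}(x,y')$ is bounded along these returns. This contradicts Lemma \ref{lem:wind}. Hence one of $y,y'$ is a fixed point with the required property.
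\end{proof}

\subsection{End of the proof}
For each $f$, choose $y_0$ as in Lemma \ref{lem:adjacent}, and let $\nu_f$ be the barrier constructed from it in Subsection \ref{sub:chain}. Let $\nu$ be any barrier with $\lambda_\nu(f)\neq0$. The next lemma is a form of the braid relation on three strands.

\begin{lem}\label{lem:trans}
For $\tilde\mu\times\tilde\nu_f\times\tilde\nu$-almost every $(x,y,z)$, the relations $x\succ z\succ y$ imply $x\succ y$, and the relations $y\succ z\succ x$ imply $y\succ x$.
\end{lem}

\begin{proof}
Take $g$ with $\lambda_{\nu_f}(g)\ne0$. By Lemma \ref{lem:standard}(b), the image of $P(z;x,y)$ under $g^n$ is standard for some $n$ with $g^nx$ far to the right of $g^ny$, and for some $n$ with $g^nx$ far to the left.

Suppose that $x\succ z\succ y$. The line then winds clockwise about $y$ and counterclockwise about $x$. In either standard position it crosses the segment between the two points, always in the same direction. This segment is the only arc between them up to isotopy. So the initial part of the line, up to its first crossing, is well defined up to homotopy and is transported by homeomorphisms. When $x$ is on the right, this initial part passes over $y$ and lands on the segment from above. When $x$ is on the left, it passes under $x$ and lands from below. The only braid that carries the first picture to the second is the half turn that takes $x$ over $y$. Hence $\eta(x,y)=-\frac12$. The other implication is symmetric.
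\end{proof}

By Lemma \ref{lem:trans}, for $\tilde\mu\times\tilde\nu_f$-almost every $(x,y)$, one of the sets $S(x)$ and $S(y)$ contains the other up to a null set. By Lemmas \ref{lem:density} and \ref{lem:adjacent} they have the same density. So their symmetric difference has density zero. It follows that $S(y)\triangle S(y')$ has density zero for almost every pair $(y,y')$, and by \eqref{eq:density} it is null. Thus $S(y)$ is essentially independent of $y$. It is therefore invariant under $\langle G,T\rangle$, and by ergodicity of $\nu$ it is null or conull.

Let $d(\nu)$ be the density of $S(x)$ for typical $x$. It depends only on $\mu$ and $\nu$. We have shown that $d(\nu)\in\{0,1\}$, and that whenever $\lambda_\nu(f)\neq0$,
\begin{equation}\label{eq:side}
z\succ y\iff d(\nu)=1\qquad\text{for $\tilde\nu\times\tilde\nu_f$-almost every }(z,y).
\end{equation}

Let $r$ be the rank of $G/G'$. Choose $N$ elements of $G$, any $r$ of which are linearly independent in $(G/G')\otimes\R$. Each form $\lambda_{\nu_f}$ vanishes on at most $r-1$ of them. So at most $(r-1)N$ ordered pairs $(f,f')$ of these elements satisfy $\lambda_{\nu_f}(f')=0$. For large $N$ we can therefore find $f_1,f_2,f_3$ whose barriers $\nu_i=\nu_{f_i}$ satisfy $\lambda_{\nu_i}(f_j)\ne0$ for all $i\neq j$. For a typical pair $(z_i,z_j)$, exactly one of $z_i\succ z_j$ and $z_j\succ z_i$ holds. So \eqref{eq:side} gives
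\[ d(\nu_1)+d(\nu_2)=d(\nu_2)+d(\nu_3)=d(\nu_3)+d(\nu_1)=1 . \]
These equations have no solution in $\{0,1\}$. This contradiction proves Theorem \ref{teo:main}.\qed

\subsection*{Proof of Corollary \ref{cor:FR}}
In (i) the measure $\mu$ is $G$-invariant and ergodic. For $h\in H$, the displacement of a lift of $h$ is an integer vector over the support of $\mu$. By Lemma \ref{lem:rot} it is almost everywhere equal to the rotation vector. So $\rho_\mu(h)=0$, and Theorem \ref{teo:main} applies. In (ii), apply the theorem to any ergodic invariant measure; one exists because $G$ is amenable. The groups in (iii) consist of irrotational elements by \cite[Theorem 1.4]{FR}, so (iii) follows from (ii).\qed

\subsection*{Proof of Corollary \ref{cor:finite}}
The uniform measure on a finite orbit is ergodic. Its rotation vectors vanish on the pointwise stabilizer of the orbit, by \eqref{eq:inv}, so they form a finite group.

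Conversely, suppose that $G_0=\ker\rho_\mu$ has finite index. Then $\mu$ is a finite average of $G_0$-ergodic measures, and by \eqref{eq:inv} these have the same rotation vectors as $\mu$. By Theorem \ref{teo:main}, the lifts of $G_0$ with zero rotation vector fix a point $p$. If a lift of some $\phi\in G$ fixes $p$, then one of its powers is among those lifts, so $\phi\in G_0$. Hence the stabilizer of $\pi p$ is exactly $G_0$.\qed

\section{The compact annulus}

Since no differentiability is involved, the result passes to the annulus by doubling. Here $\rho_\mu(\phi)\in\R/\Z$ denotes the mean rotation number.

\begin{cor}
A locally nilpotent subgroup $G$ of $\Homeo_0(\mathbb S^1\times[0,1])$ has a global fixed point if and only if it preserves an ergodic probability measure $\mu$ with $\rho_\mu(\phi)=0$ for all $\phi\in G$.
\end{cor}

\begin{proof}
The double of the action is an action on $\TT$ by homeomorphisms isotopic to the identity. The measure $\mu$, placed on one half of the double, is ergodic and has zero rotation vectors. Apply Theorem \ref{teo:main}. The converse is given by a Dirac measure.
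\end{proof}

\end{document}
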